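\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,a4wide,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{The Local Limit of Non-Local Models for Pedestrian Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the crowd model of Colombo, Garavello and L\'ecureux-Mercier, pedestrians steer away from high values of an averaged density. The model was derived from a parabolic equation, yet its numerical solutions form lanes. We show that, among even averaging kernels, the parabolic behavior is recovered in the local limit exactly for those with nonnegative Fourier transform. For these kernels and a concave flux, diffusively rescaled entropy solutions converge strongly to the solution of a nonlinear diffusion equation, globally in time and in any dimension. This holds for arbitrary data when there is no drift, and for arbitrary drifts when the limit datum stays away from vacuum and jam. We also prove second order convergence to the flux-saturated equation from which the model was derived, vacuum included, as long as its solution is smooth. For every other even kernel, exponentially small perturbations grow into persistent lanes and both results fail.

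\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35K65, 35B25, 90B20.

\medskip
\noindent\textit{Keywords:} Crowd Dynamics, Non-Local Conservation Laws, Local Limit, Nonlinear Mobility.
\end{abstract}

\section{Introduction}

A large crowd can be represented by a density $\rho=\rho(t,x)\in[0,R]$ that obeys a conservation law. The main model in~\cite{CGL} reads
\begin{equation}\label{eq:CGL}
\partial_t\rho+\div\left(q(\rho)\bigg(\nu(x)-\varepsilon\,\frac{\nabla(\rho*\eta)}{\sqrt{1+|\nabla(\rho*\eta)|^2}}\bigg)\right)=0 .
\end{equation}
Here $q(\rho)=\rho\,v(\rho)$, the speed $v$ vanishes at the jam density $R$, the field $\nu$ is the preferred direction and $\eta$ is an averaging kernel. In~\cite[\S~3.1]{CGL} this equation is obtained by inserting the convolution in a degenerate parabolic model due to Bressan and Colombo. One would therefore expect~\eqref{eq:CGL} to behave as a diffusion on scales larger than the range of $\eta$. The integrations in~\cite[\S~4.1]{CGL} show instead that the crowd splits into lanes, whose number grows as the range shrinks. The purpose of this paper is to decide when each behavior occurs.

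Set $\eta_\delta=\delta^{-N}\eta(\cdot/\delta)$, $K_\delta\rho=\eta_\delta*\rho$ and $F_\kappa(p)=p/\sqrt{1+\kappa^2|p|^2}$. We compare, as $\delta\to0$, the equations
\begin{align}
\partial_t\rho+\div\big(q(\rho)\,(\nu-F_\kappa(\nabla K_\delta\rho))\big)&=0 ,\label{eq:NL}\\
\partial_t\rho+\div\big(q(\rho)\,(\nu-F_{\kappa_0}(\nabla\rho))\big)&=0 ,\label{eq:L}
\end{align}
where $\kappa=\kappa_\delta\to\kappa_0$. The choice $\kappa=\delta$ is~\eqref{eq:CGL} observed on large space and time scales. The choice $\kappa=1$ is~\eqref{eq:CGL} with a shrinking kernel. The choice $\kappa=0$ is the repulsive aggregation equation with nonlinear mobility. In all three cases the answer is determined by the sign of the Fourier transform $\hat\eta$.

Local limits have been studied in depth for equations in which the local density enters the flux linearly. For the traffic models
\[
\partial_t\rho+\partial_x\big(\rho\,v(\eta_\delta*\rho)\big)=0
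\]
the limit is hyperbolic, see for instance~\cite{CCMS,CCS,KP}. Closer to the present setting is
\[
\partial_t\rho=\div\big(\rho\,\nabla(\eta_\delta*\rho)\big),
\]
which converges to the porous medium equation when $\eta$ is a convolution square. This goes back to Oelschl\"ager~\cite{Oel} and to Lions and Mas-Gallic~\cite{LMG}, and was extended to other pressures, to systems and to rates of convergence in~\cite{BE,CCP,CEW,CGS,CJT,DDMS,DHPP}. For the equation with nonlinear mobility
\[
\partial_t\rho=\div\big(q(\rho)\,\nabla(\eta*\rho)\big),
\]
well posedness, particle approximations and long time behavior at a fixed kernel are treated in~\cite{DFR,FT,PR}. We know of no earlier result on its local limit for smooth kernels, nor on that of~\eqref{eq:CGL}.

The nonlinearity of $q$ changes the nature of the problem. When $q(\rho)=\rho$, it is enough to prove compactness of an average of $\rho$. In~\eqref{eq:NL} one needs compactness of $\rho$ itself. A smooth kernel does not detect oscillations of $\rho$ on scales much finer than $\delta$, but these oscillations alter the mean value of $q(\rho)$. The $BV$ bounds of~\cite{CGL} blow up as $\delta\to0$. Moreover, every function with values in $\{0,R\}$ is a stationary weak solution, so the entropy condition has to be used.

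Our proof does not estimate these oscillations \emph{a priori}. The energy balance shows that they can only \emph{reduce} the flux of a weak limit. The entropy balance shows that the weak limit must lose entropy \emph{at least as fast} as a solution to~\eqref{eq:L}. Together, the two facts exclude oscillations. The normalization in~\eqref{eq:CGL} destroys the sign of the entropy dissipation, and we restore it through a weight that depends on the solution. Several ingredients are borrowed. The entropy estimate adapts that in~\cite{LMG}. The comparison of the entropy balances before and after the limit follows Lions' method for compressible flows~\cite{Lions}, and a related comparison is used for a local limit in~\cite{DDMS}. The bound on the flux is a degenerate parabolic version of the arithmetic mean bound in $H$-convergence~\cite{MT}.

Section~\ref{sec:AR} states the convergence theorems. Section~\ref{sec:M} applies them to the three choices of $\kappa$, and Section~\ref{sec:Q} shows that the condition on $\hat\eta$ is necessary. All proofs are in Section~\ref{sec:TD}, apart from a lemma on concentrating sequences which is left to Appendix~\ref{app}.

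\section{Analytical Results}\label{sec:AR}

We work on the torus $\T=\R^N/\Z^N$, with $N\ge1$; its side length plays no role. We write $Q_t=\left]0,t\right[\times\T$, and $\|\cdot\|$ is the norm of $L^2(\T)$. With $\hat\eta(\xi)=\int_{\R^N}\eta(x)e^{-i\xi\cdot x}\,dx$, the operator $K_\delta$ is the Fourier multiplier $\hat\eta(\delta k)$, $k\in2\pi\Z^N$. The standing hypotheses are:
\begin{description}
\item[(q)] $q\in C^2([0,R])$, $q(0)=q(R)=0$ and $q>0$ on $\left]0,R\right[$.
\item[($\boldsymbol\nu$)] $\nu\in C^2(\T;\R^N)$.
\item[($\boldsymbol\eta$)] $\eta\in W^{3,\infty}(\R^N)$ is even, $\int\eta=1$ and $|D^m\eta(x)|\le C(1+|x|)^{-N-3}$ for $0\le m\le3$.
\end{description}
We denote by $\rho_*$ a maximum point of $q$ and set $q_*=q(\rho_*)$.

\begin{definition}
A function $\rho\in C([0,T];L^1(\T;[0,R]))$ is an \emph{entropy solution} to~\eqref{eq:NL} if it solves $\partial_t\rho+\div(q(\rho)w)=0$ in the sense of Kru\v zkov~\cite{Kr}, with $w=\nu-F_\kappa(\nabla K_\delta\rho)$.
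\end{definition}

This is the notion adopted in~\cite{CGL}. By~\cite[Theorem~2.3]{CGL}, whose fixed point proof applies unchanged to the periodic case, every $BV$ datum with values in $[0,R]$ gives rise to a unique global entropy solution.

\begin{definition}
A \emph{weak solution} to
\begin{equation}\label{eq:L0}
\partial_t\rho+\div\big(q(\rho)\,\nu\big)=\div\big(q(\rho)\nabla\rho\big)
\end{equation}
is a distributional solution $\rho\in C([0,T];L^2(\T))\cap L^2(0,T;H^1(\T))$ with values in $[0,R]$.
\end{definition}

The main result requires no regularity of the data and no restriction on the time interval.

\begin{theorem}\label{thm:main}
Let {\bf(q)}, {\bf($\boldsymbol\nu$)} and {\bf($\boldsymbol\eta$)} hold, with $q$ concave and $\hat\eta\ge0$. Fix $T>0$ and let $\kappa=\kappa_\delta\ge0$ be such that $\kappa_\delta/\delta$ is bounded. Let $\rho_\delta$ be entropy solutions to~\eqref{eq:NL} with $\rho_\delta(0)\to\rho_0$ in $L^1(\T)$ as $\delta\to0$. Assume one of the following:
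\begin{enumerate}
\item[(a)] $\nu=0$;
\item[(b)] $\ell_0\le\rho_0\le R-\ell_0$ a.e., for some $\ell_0>0$.
\end{enumerate}
Then~\eqref{eq:L0} has a unique weak solution $\rho$ with datum $\rho_0$, and
\[
\rho_\delta\to\rho\ \text{ in }C([0,T];L^2(\T)),\qquad
F_\kappa(\nabla K_\delta\rho_\delta)\to\nabla\rho\ \text{ in }L^2(Q_T).
\]
\end{theorem}

For smooth solutions we can drop the concavity of $q$, the alternative (a)--(b) and the bound on $\kappa/\delta$, and we obtain a rate.

\begin{theorem}\label{thm:smooth}
Let {\bf(q)}, {\bf($\boldsymbol\nu$)} and {\bf($\boldsymbol\eta$)} hold, with $q,\nu$ of class $C^\infty$ and $\hat\eta\ge0$. Fix an integer $s>N/2+3$ and let $\kappa=\kappa_\delta\in[0,1]$ converge to $\kappa_0$. Let $\rho_\delta$ be the entropy solutions to~\eqref{eq:NL} with data $\rho_\delta(0)$ that are bounded in $H^s(\T)$ and converge to $\rho_0$ in $L^2(\T)$.

Then, for some $T>0$, equation~\eqref{eq:L} has a solution $\rho\in L^\infty(0,T;H^s(\T))$ with values in $[0,R]$ and datum $\rho_0$. For every $T$ for which such a solution exists, it is unique and, for $\delta$ small and $t\in[0,T]$,
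\begin{equation}\label{eq:rate}
\|\rho_\delta(t)\|_{H^s}\le C,\qquad
\|\rho_\delta(t)-\rho(t)\|\le C\left(\delta^2+|\kappa_\delta^2-\kappa_0^2|+\|\rho_\delta(0)-\rho_0\|\right),
\end{equation}
with $C$ independent of $\delta$.
\end{theorem}

Two situations are thus covered only while the limit is smooth: a nonzero drift in the presence of vacuum or jams, and the case $\kappa_0>0$. We leave open whether convergence persists there after singularities appear. Walls and restricted angles of vision are not considered.

\section{The Models}\label{sec:M}

The condition $\hat\eta\ge0$ holds for Gaussians and for all kernels $\eta=\omega*\omega$ with $\omega$ real and even, in particular for many compactly supported ones. We do not assume that $\eta$ has an integrable, or a nonnegative, convolution square root.

\subsection{The Model~\eqref{eq:CGL} on Large Scales}

Fix $\eta$ and $\varepsilon>0$. Let $\tilde\rho_\delta$ solve~\eqref{eq:CGL} on the torus of side $1/\delta$, with drift $\varepsilon\delta\,\nu(\delta x)$. Then
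\begin{equation}\label{eq:resc}
\rho_\delta(t,x)=\tilde\rho_\delta\left(\frac{t}{\varepsilon\delta^2},\frac x\delta\right)
\end{equation}
solves~\eqref{eq:NL} with $\kappa=\delta$. A constant drift of any size may be added in a direction along which the density does not vary. Hence the case $\nu=0$ also describes the transverse profile of a crowd walking along a corridor. Theorem~\ref{thm:main} and Theorem~\ref{thm:lanes} below give at once the following characterization.

\begin{corollary}
Let {\bf(q)} and {\bf($\boldsymbol\eta$)} hold, with $q$ concave. Fix $\varepsilon,T>0$ and let $\nu=0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\hat\eta\ge0$ on $\R^N$;
\item[(ii)] for every sequence $\delta\to0$ and all entropy solutions $\tilde\rho_\delta$ to~\eqref{eq:CGL} on the torus of side $1/\delta$ whose rescaled data converge in $L^1(\T)$, the functions~\eqref{eq:resc} converge in $L^1(Q_T)$ to the weak solution of $\partial_t\rho=\div(q(\rho)\nabla\rho)$ with the limit datum.
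\end{enumerate}
\end{corollary}

\subsection{The Model~\eqref{eq:CGL} with a Short Range Kernel}

Replace $\eta$ by $\eta_\delta$ in~\eqref{eq:CGL} and absorb $\varepsilon$ in $t$ and $\nu$. This gives~\eqref{eq:NL} with $\kappa=1$. Equation~\eqref{eq:L} with $\kappa_0=1$ is the parabolic model in~\cite[\S~3.1]{CGL}, with weight $\psi(\rho)=\rho$. Theorem~\ref{thm:smooth} therefore justifies the derivation given there, with an error $O(\delta^2)$, for data that may contain both empty and jammed regions.

\subsection{The Aggregation Equation with Nonlinear Mobility}

For $\kappa=0$ and $\nu=0$, equation~\eqref{eq:NL} is formally the gradient flow of $\frac12\int\rho\,K_\delta\rho$ for the transport distance with concave mobility $q$ introduced in~\cite{DNS}. Theorem~\ref{thm:main} shows that its entropy solutions converge to the solution of $\partial_t\rho=\div(q(\rho)\nabla\rho)$, for all data and all positive definite kernels satisfying {\bf($\boldsymbol\eta$)}. This is the counterpart of~\cite{LMG} for saturating mobilities such as $q(\rho)=\rho(1-\rho)$.

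\section{Qualitative Properties}\label{sec:Q}

It is classical that a negative Fourier mode of an interaction kernel can destabilize uniform states, see for instance~\cite{CP}. The next statement turns this into a converse of both convergence theorems.

\begin{theorem}\label{thm:lanes}
Let {\bf(q)} and {\bf($\boldsymbol\eta$)} hold, and assume that $\hat\eta$ takes a negative value. There exist $\xi\in\R^N\setminus\{0\}$, a sequence $\delta\to0$ and constants $c,C>0$ with the following property. For every $\kappa\in[0,1]$ and every constant $\nu$ with $\nu\cdot\xi=0$, the entropy solution to~\eqref{eq:NL} with datum
\[
\rho_\delta(0,x)=\rho_*+e^{-1/\delta}\cos(\xi\cdot x/\delta)
\]
is a $2\pi$-periodic function of $\xi\cdot x/\delta$ and satisfies
\[
\|\rho_\delta(t)-\rho_*\|\ge c\,\frac{\delta}{\delta+\kappa}\qquad\text{for all }t\ge C\delta .
\]
\end{theorem}

These data converge in $C^\infty$ to $\rho_*$, which is a stationary solution to~\eqref{eq:L}. If $\kappa=O(\delta)$, lanes with amplitude of order one appear almost instantly and never disappear, so the conclusion of Theorem~\ref{thm:main} fails. The effect is macroscopic: for $q(\rho)=\rho(1-\rho)$ the mean flow $\int q(\rho_\delta)=q_*-\|\rho_\delta-\rho_*\|^2$ stays below that of the local model by a fixed amount. For every $\kappa\in[0,1]$, the second estimate in~\eqref{eq:rate}, with $\kappa_\delta=\kappa_0=\kappa$, fails.

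The kernel used in~\cite[\S~4.1]{CGL} is a multiple of $(1-x_1^2/r^2)_+^3\,(1-x_2^2/r^2)_+^3$. Its transform $\hat\eta(0,\xi_2)$ is a positive multiple of $(r\xi_2)^{-7/2}J_{7/2}(r\xi_2)$, which is negative for $7\le r\xi_2\le10.4$. This kernel thus falls under Theorem~\ref{thm:lanes}, with unstable wavelengths proportional to $r$, in agreement with the integrations reported there.

\section{Technical Details}\label{sec:TD}

Below, $c$ and $C$ are positive constants independent of $\delta$, and $o(1)$ refers to $\delta\to0$. Integrals without a domain are over $\T$, or over $Q_T$ if they are double. We use freely the chain rule for functions in $L^2(0,T;H^1)$ with time derivative in $L^2(0,T;H^{-1})$.

\subsection{Entropy inequalities}

For an entropy solution $\rho_\delta$ we set, omitting the index $\delta$,
\[
S=K_\delta\rho_\delta,\qquad a=(1+\kappa^2|\nabla S|^2)^{-1/2},\qquad w=\nu-a\nabla S,\qquad j=q(\rho_\delta)\,w .
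\]
Let $\Theta_\delta=\delta^{-N}|D^2\eta|(\cdot/\delta)$. Since $\rho_\delta$ is bounded and $\partial_tS=-K_\delta\div j$,
\begin{equation}\label{eq:Sb}
\delta|\nabla S|+\delta^2|D^2S|\le C,\qquad \delta^2|\partial_t\nabla S|\le\Theta_\delta*|j| .
\end{equation}
In particular, $\nabla S$ is Lipschitz continuous in $(t,x)$ for fixed $\delta$.

Let $g\in C^2([0,R])$ be convex and let $G'=g''q$. Then $g'q-G$ is a primitive of $g'q'$, and Kru\v zkov's inequalities give
$\partial_tg(\rho_\delta)+\div\big((g'q-G)(\rho_\delta)\,w\big)+G(\rho_\delta)\div w\le0$.
Hence, for every Lipschitz function $W=W(t,x)\ge0$ and every $t$,
\begin{equation}\label{eq:ent}
\left[\int W g(\rho_\delta)\right]_0^t\le\iint_{Q_t}\Big(g(\rho_\delta)\,\partial_tW+(g'q)(\rho_\delta)\,w\cdot\nabla W-G(\rho_\delta)\div(Ww)\Big).
\end{equation}
Define $g_n$ and $h$ by
\[
g_n''=\frac1{q+1/n},\qquad h''=\frac1q,\qquad g_n(\rho_*)=g_n'(\rho_*)=h(\rho_*)=h'(\rho_*)=0 .
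\]
Then $0\le g_n\uparrow h$, $|g_n'|\le|h'|$, and $G_n(r)=\int_0^rg_n''q$ converges to $r$ uniformly on $[0,R]$.

If $q$ is concave, then $c\,r(R-r)\le q(r)\le C\,r(R-r)$. Therefore $h$ is continuous on $[0,R]$ and $|h'|\,q\le C\sqrt q$. By dominated convergence, \eqref{eq:ent} then holds with $g=h$ and $G(r)=r$. Finally, $h(r)-r^2/(2q_*)$ is convex, so that weak lower semicontinuity gives
\begin{equation}\label{eq:conv}
\int h(r_\delta)-\int h(r)\ge\frac{\|r_\delta-r\|^2}{2q_*}-o(1)
\qquad\text{whenever }r_\delta\rightharpoonup r\text{ in }L^2(\T;[0,R]).
\end{equation}

\subsection{Convergence of entropy solutions}

In this subsection the hypotheses of Theorem~\ref{thm:main} are in force. We fix a sequence $\delta\to0$ and pass to subsequences without relabeling. The alternative (a)--(b) is used only at the end.

Let $L=L_\delta$ be the Fourier multiplier $\sqrt{\hat\eta(\delta k)}$. It is self-adjoint and uniformly bounded on $L^2$, and converges strongly to the identity. Set $u=L\rho_\delta$. Then
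\begin{equation}\label{eq:u}
S=Lu,\qquad \partial_tu+\div Lj=0,\qquad -\int\rho_\delta\,\Delta S=\|\nabla u\|^2,
\end{equation}
and, because $(1+|\xi|^2)\hat\eta(\xi)$ is bounded,
\begin{equation}\label{eq:Su}
\|\nabla S\|+\delta\|D^2S\|\le C\|\nabla u\| .
\end{equation}
Since $\kappa\le C\delta$, \eqref{eq:Sb} gives $c\le a\le1$. Note also that $1-a\le\kappa^2|\nabla S|^2$. For $\gamma\in\left]0,1/2\right]$ define
\[
O_\gamma=\{(t,x)\in Q_T\colon a<1-\gamma\},\qquad
\Gamma=1+\sqrt{q(\rho_\delta)}\,|w|+\Theta_\delta*|j| .
\]

\begin{lemma}\label{lem:apriori}
The functions $\Gamma$, $j$, $\nabla u$ and $\nabla S$ are bounded in $L^2(Q_T)$. Moreover, uniformly in $t\in[0,T]$ and with $C$ independent of $\gamma$,
\begin{equation}\label{eq:pre}
\begin{split}
\int h(\rho_\delta(t))+(1-C\sqrt\gamma)\iint_{Q_t}|\nabla u|^2
\le{}&\int h(\rho_0)-\iint_{Q_t}\rho_\delta\div\nu\\
&+C\iint_{O_\gamma}(1+|\nabla S|)\,\Gamma+o(1).
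\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:u},
\[
\tfrac12\|u(T)\|^2-\tfrac12\|u(0)\|^2=\iint j\cdot\nabla S=\iint q(\rho_\delta)\left(\nu\cdot\nabla S-a|\nabla S|^2\right).
\]
As $a\ge c$, it follows that $\iint q(\rho_\delta)|\nabla S|^2\le C$. Thus $j$ and $\Gamma$ are bounded in $L^2(Q_T)$.

Apply~\eqref{eq:ent} with $g=h$ and
\[
W=\max\{1,(1-\gamma)/a\}.
\]
Setting $b=\min\{1-a,\gamma\}$ we have $Wa=1-b$, whence
\[
-\div(Ww)=\Delta S-\div\nu-\div(b\nabla S)-\div((W-1)\nu).
\]
After multiplication by $\rho_\delta$, the first two terms give the main terms in~\eqref{eq:pre}.

Consider the third one. We have $b\le\sqrt{\gamma(1-a)}\le\sqrt\gamma\,\kappa|\nabla S|$. The gradient of $b$ vanishes on $O_\gamma$. Outside $O_\gamma$ we have $\kappa^2|\nabla S|^2\le(1-\gamma)^{-2}-1\le6\gamma$, so that $|\nabla b|\le\kappa^2|\nabla S||D^2S|\le C\sqrt\gamma\,\kappa|D^2S|$. Hence, by~\eqref{eq:Su},
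\[
\int\rho_\delta\,|\div(b\nabla S)|\le C\sqrt\gamma\;\delta\,\|\nabla S\|\,\|D^2S\|\le C\sqrt\gamma\,\|\nabla u\|^2 .
\]

The remaining terms involve $W-1$, $\nabla W$ and $\partial_tW$, which vanish a.e.\ outside $O_\gamma$. By~\eqref{eq:Sb},
\[
W\le C,\qquad|\nabla W|\le\kappa^2|\nabla S||D^2S|\le C|\nabla S|,\qquad
|\partial_tW|\le C|\nabla S|\;\Theta_\delta*|j| .
\]
Since $h$ is bounded and $|h'|q\le C\sqrt q$, these terms contribute at most $C\iint_{O_\gamma}(1+|\nabla S|)\Gamma$.

At time $t$ we use $Wh\ge h$. At time $0$ we use $0\le W-1\le\kappa|\nabla S|$. The operators $\delta\nabla K_\delta$ are uniformly bounded on $L^2$ and converge strongly to $0$, while $\rho_\delta(0)\to\rho_0$ in $L^2$. Thus $\int W(0)h(\rho_\delta(0))\to\int h(\rho_0)$, which proves~\eqref{eq:pre}.

Choose now $t=T$ and a fixed small $\gamma$. By~\eqref{eq:Su} we get $\|\nabla u\|_{L^2(Q_T)}^2\le C(1+\|\nabla u\|_{L^2(Q_T)})$, and the bounds on $\nabla u$ and $\nabla S$ follow.
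\end{proof}

To remove the error term in~\eqref{eq:pre} we show that the energy dissipation does not concentrate. Among the bounded sequences in $L^2(Q_T)$, call $\cU$ the class of those whose squares are equi-integrable, and $\cC$ the class of those that converge to $0$ in $L^{3/2}(Q_T)$. Their properties are listed in Lemma~\ref{lem:UC}.

\begin{lemma}\label{lem:noconc}
Along a subsequence, $\sqrt{q(\rho_\delta)}\,\nabla S\in\cU$ and, uniformly in $t\in[0,T]$,
\begin{equation}\label{eq:H}
\int h(\rho_\delta(t))+\iint_{Q_t}|\nabla u|^2\le\int h(\rho_0)-\iint_{Q_t}\rho_\delta\div\nu+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:UC}(ii) there are sets $E=E_\delta\subset Q_T$, with $|E|\to0$, such that $\one_{E^c}(|j|+|\nabla u|+|\nabla S|)\in\cU$. Set $f=L(\one_Ej)+\one_E\nabla u$ and solve
\[
\partial_t\phi-\Delta\phi=-\div f,\qquad\phi(0)=0 .
\]
By Lemma~\ref{lem:UC}(iii), the sequences $L(\one_Ej)$, $f$ and $\nabla\phi$ belong to $\cC$. By~\eqref{eq:u},
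\[
(\partial_t-\Delta)(u-\phi)=-\div\big(L(\one_{E^c}j)+\one_{E^c}\nabla u\big).
\]
The field on the right belongs to $\cU$. The data $u(0)$ converge in $L^2(\T)$, so $\nabla e^{t\Delta}u(0)$ converges in $L^2(Q_T)$. Hence $\nabla(u-\phi)\in\cU$. Consequently
\[
\nabla\phi-\one_E\nabla u=\one_{E^c}\nabla u-\nabla(u-\phi)
\]
belongs to both $\cC$ and $\cU$, and thus converges to $0$ in $L^2(Q_T)$. The energy identity for $\phi$ and Lemma~\ref{lem:UC}(i) now give
\[
0\le\tfrac12\|\phi(T)\|^2=\iint(f-\nabla\phi)\cdot\nabla\phi
=\iint L(\one_Ej)\cdot\nabla u+o(1)=\iint_Ej\cdot\nabla S+o(1).
\]
The last integral equals $-\iint_Ea\,q(\rho_\delta)|\nabla S|^2+o(1)$. Therefore $\iint_Eq(\rho_\delta)|\nabla S|^2\to0$, which proves the first claim.

It follows that $\sqrt{q(\rho_\delta)}\,w$, $j$ and $\Gamma$ belong to $\cU$. On $O_\gamma$ we have $\kappa^2|\nabla S|^2\ge\gamma$, so $|O_\gamma|\to0$ for fixed $\gamma$. Thus the integral over $O_\gamma$ in~\eqref{eq:pre} tends to $0$. Since $\gamma$ is arbitrary and $\nabla u$ is bounded in $L^2(Q_T)$, we obtain~\eqref{eq:H}.
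\end{proof}

We now take weak limits. Each Fourier coefficient of $\rho_\delta$ is bounded in $H^1(0,T)$, because $j$ is bounded in $L^2(Q_T)$. Along a subsequence there is then a function $\rho$, with values in $[0,R]$ and $\rho(0)=\rho_0$, such that
\begin{equation}\label{eq:weak}
\rho_\delta(t_\delta)\rightharpoonup\rho(t)\ \text{ in }L^2(\T)\quad\text{whenever }t_\delta\to t .
\end{equation}
The bound on $\nabla u$ controls the high modes of $u$, so $u\to\rho$ strongly in $L^2(Q_T)$. We may also assume that, weakly in $L^2(Q_T)$,
\[
\nabla u,\ \nabla S\rightharpoonup\nabla\rho,\qquad j,\ Lj\rightharpoonup J,\qquad q(\rho_\delta)\rightharpoonup\bar q .
\]
Then $\partial_t\rho+\div J=0$, and in particular $\rho\in C([0,T];L^2(\T))$. Set
\[
p_\delta=\nu-\nabla S,\qquad p=\nu-\nabla\rho,\qquad\theta=q(\rho)-\bar q .
\]
The concavity of $q$ gives $\theta\ge0$. Since $1-a$ is bounded and converges to $0$ in measure, Lemma~\ref{lem:noconc} yields
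\begin{equation}\label{eq:jp}
j-q(\rho_\delta)\,p_\delta=(1-a)\,q(\rho_\delta)\nabla S\to0\quad\text{in }L^2(Q_T).
\end{equation}

\begin{lemma}\label{lem:flux}
There is $e\in L^2(Q_T;\R^N)$ such that, a.e.\ in $Q_T$,
\begin{equation}\label{eq:e}
J=q(\rho)\,(p-e),\qquad|e|^2\le e\cdot p,\qquad\theta\,|p|^2\le q_*\,e\cdot p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(Q_T)$. By~\eqref{eq:u} and Lemma~\ref{lem:UC}(iv),
\begin{align*}
\iint\varphi\,j\cdot\nabla S&=\iint L(\varphi j)\cdot\nabla u=\iint\varphi\,Lj\cdot\nabla u+o(1)\\
&=-\iint\left(\tfrac12u^2\,\partial_t\varphi+u\,Lj\cdot\nabla\varphi\right)+o(1).
\end{align*}
The right hand side converges to $-\iint(\frac12\rho^2\partial_t\varphi+\rho\,J\cdot\nabla\varphi)=\iint\varphi\,J\cdot\nabla\rho$. Hence $j\cdot p_\delta\to J\cdot p$ in the sense of distributions. By~\eqref{eq:jp},
\[
q(\rho_\delta)\,p_\delta\to J,\qquad q(\rho_\delta)\,|p_\delta|^2\to J\cdot p
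\]
in the same sense. Pass to the limit in $q(\rho_\delta)|p_\delta-z|^2\ge0$ for all $z\in\mathbb{Q}^N$. By continuity in $z$, at almost every point of $Q_T$,
\begin{equation}\label{eq:quad}
J\cdot p-2\,J\cdot z+\bar q\,|z|^2\ge0\qquad\text{for all }z\in\R^N .
\end{equation}
Where $q(\rho)=0$ we have $\bar q=\theta=0$, so~\eqref{eq:quad} forces $J=0$; there we set $e=0$. Elsewhere, set $e=p-J/q(\rho)$. Taking $z=p-e$ in~\eqref{eq:quad} and using $\bar q\le q(\rho)$, we find $(p-e)\cdot e\ge0$. This is the first inequality in~\eqref{eq:e}, and it implies $|e|\le|p|$. Taking $z=p$ we find $J\cdot p\le\bar q|p|^2$, that is, $\theta|p|^2\le q(\rho)\,e\cdot p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the bounded nonnegative functions
\[
X(t)=\limsup_{\delta\to0}\left(\frac{\|\rho_\delta(t)-\rho(t)\|^2}{2q_*}+\iint_{Q_t}|\nabla u-\nabla\rho|^2\right),
\qquad Y(t)=\iint_{Q_t}e\cdot p .
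\]
We show that both vanish.

\medskip\noindent\textbf{Comparison of the entropies.}
By the chain rule and~\eqref{eq:e},
\[
\left[\int g_n(\rho)\right]_0^t=\iint_{Q_t}\frac{q(\rho)}{q(\rho)+1/n}\,(p-e)\cdot\nabla\rho .
\]
Since $\nabla\rho=0$ a.e.\ on $\{q(\rho)=0\}$, letting $n\to\infty$ gives
\begin{equation}\label{eq:Hlim}
\int h(\rho(t))=\int h(\rho_0)+\iint_{Q_t}(p-e)\cdot\nabla\rho .
\end{equation}
On the other hand, by weak convergence, \eqref{eq:H} can be written as
\[
\int h(\rho_\delta(t))+\iint_{Q_t}|\nabla u-\nabla\rho|^2\le\int h(\rho_0)+\iint_{Q_t}p\cdot\nabla\rho+o(1).
\]
Subtract~\eqref{eq:Hlim}, and use~\eqref{eq:conv} and $\nabla\rho=\nu-p$. We obtain
\begin{equation}\label{eq:key}
X(t)+Y(t)\le\iint_{Q_t}e\cdot\nu .
\end{equation}
In case (a) this gives $X=Y=0$.

\medskip\noindent\textbf{The drift term in case (b).}
Let $\ell(t)=\ell_0\exp(-\Lambda t)$, with $\Lambda=\|q'\|_{L^\infty}\|\div\nu\|_{L^\infty}$. By the chain rule,
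\[
\tfrac12\|(\ell-\rho)_+(t)\|^2=-\iint_{Q_t}\Lambda\ell\,(\ell-\rho)_+
+\iint_{Q_t\cap\{\rho<\ell\}}q(\rho)\,(\nu-\nabla\rho-e)\cdot\nabla\rho .
\]
We have $\one_{\{\rho<\ell\}}\,q(\rho)\nabla\rho=-\nabla\int_{\min\{\rho,\ell\}}^{\ell}q(r)\,dr$, and this last integral lies between $0$ and $\|q'\|_{L^\infty}\,\ell\,(\ell-\rho)_+$. After an integration by parts, the term containing $\nu$ is therefore absorbed by the first one. What remains is at most $\frac{q_*}4\iint_{Q_t}|e|^2$. Hence $\|(\ell-\rho)_+(t)\|^2\le CY(t)$, and in the same way $\|(\rho-R+\ell)_+(t)\|^2\le CY(t)$.

Let $Z\subset Q_t$ be the set where $\rho\notin[\ell(T)/2,R-\ell(T)/2]$. By Chebyshev's inequality $|Z|\le C\int_0^tY$, so that
\begin{equation}\label{eq:bad}
\iint_Ze\cdot\nu\le\tfrac14Y(t)+C\int_0^tY .
\end{equation}
Outside $Z$ the field $\nu/q(\rho)$ is bounded. By~\eqref{eq:jp}, $q(\rho)e=q(\rho)p-J$ is the weak limit of
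\[
\big(q(\rho)-q(\rho_\delta)\big)p_\delta=\big(q(\rho)-q(\rho_\delta)\big)p+\big(q(\rho)-q(\rho_\delta)\big)(\nabla\rho-\nabla S).
\]
The first summand converges weakly to $\theta p$. For the second one, note that $\nabla S-\nabla\rho=L(\nabla u-\nabla\rho)+o(1)$ in $L^2(Q_T)$, and that $\limsup\iint_{Q_t}|\rho_\delta-\rho|^2\le2q_*\int_0^tX$ by Fatou's lemma. Thus
\[
\iint_{Q_t\setminus Z}e\cdot\nu\le C\iint_{Q_t}\theta\,|p|+C\left(X(t)\int_0^tX\right)^{1/2}.
\]
The function $\theta$ is the weak limit of $q(\rho)+q'(\rho)(\rho_\delta-\rho)-q(\rho_\delta)\le C|\rho_\delta-\rho|^2$, so $\iint_{Q_t}\theta\le C\int_0^tX$. With the last inequality in~\eqref{eq:e}, this gives $\iint_{Q_t}\theta|p|\le C\big(Y(t)\int_0^tX\big)^{1/2}$. Inserting these bounds and~\eqref{eq:bad} in~\eqref{eq:key},
\[
X(t)+Y(t)\le\tfrac12\big(X(t)+Y(t)\big)+C\int_0^t(X+Y).
\]
By Gronwall's lemma, $X=Y=0$.

\medskip\noindent\textbf{Convergence.}
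From $Y=0$ and~\eqref{eq:e} we get $e=0$, so $\rho$ is a weak solution to~\eqref{eq:L0}. From $X=0$ we get that $\nabla u$, and hence $\nabla S$ and $a\nabla S$, converge to $\nabla\rho$ in $L^2(Q_T)$. If $t_\delta\to t$, then~\eqref{eq:H} and~\eqref{eq:Hlim} give $\limsup\int h(\rho_\delta(t_\delta))\le\int h(\rho(t))$. By~\eqref{eq:weak} and~\eqref{eq:conv}, $\rho_\delta(t_\delta)\to\rho(t)$ strongly. Since $\rho$ is continuous in $L^2(\T)$, the convergence is uniform in time.

\medskip\noindent\textbf{Uniqueness.}
Let $d=\rho_1-\rho_2$ be the difference of two weak solutions with the same datum. Its flux is $(q(\rho_1)-q(\rho_2))(\nu-\nabla\rho_2)-q(\rho_1)\nabla d$. Testing with $\max\{-1,\min\{1,d/\sigma\}\}$, for $\sigma>0$, gives
\[
\int|d(t)|\le\sigma+\|q'\|_{L^\infty}\iint_{\{0<|d|<\sigma\}}|\nu-\nabla\rho_2|\,|\nabla d| .
\]
The right hand side vanishes as $\sigma\to0$. Hence the limit does not depend on the subsequence and the whole family converges.
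\end{proof}

\subsection{Convergence of smooth solutions}

The second estimate below is an elementary instance of the Fefferman--Phong inequality~\cite{FP}.

\begin{lemma}\label{lem:G}
Let {\bf($\boldsymbol\eta$)} hold, with $\hat\eta\ge0$.
\begin{enumerate}
\item[(i)] If $\beta\in W^{1,\infty}(\T)$ and $y\in H^1(\T)$, then $\left|\int\beta\,\partial_ly\;\partial_m\partial_nK_\delta y\right|\le C\|\nabla\beta\|_{L^\infty}\|\nabla y\|^2$ for all indices $l,m,n$.
\item[(ii)] Let $f\ge0$ be a function and $A\ge c_0\,\mathrm{Id}$, with $c_0>0$, a symmetric matrix field, both in $W^{2,\infty}(\T)$. Then
\[
\int z\,\div(fA\,\nabla K_\delta z)\le C\|z\|^2\qquad\text{for all }z\in L^2(\T),
\]
where $C$ depends only on $\eta$, $c_0$ and the $W^{2,\infty}$ norms of $f$ and $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\nabla\eta$ is odd, the bilinear form on the left of
\begin{equation}\label{eq:odd}
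\left|\int\beta\,\big(z_1\,\partial_mK_\delta z_2+z_2\,\partial_mK_\delta z_1\big)\right|\le C\|\nabla\beta\|_{L^\infty}\|z_1\|\,\|z_2\|
\end{equation}
has kernel $(\beta(x)-\beta(x'))\,\partial_m\eta_\delta(x-x')$. The inequality follows, because $\int_{\R^N}|x||\nabla\eta_\delta|$ does not depend on $\delta$.

(i) Call $I_{lmn}$ the integral. By~\eqref{eq:odd}, $I_{lmn}=-I_{nml}=-I_{nlm}$ up to an error of the required size. Applying this cyclic permutation three times gives $I_{lmn}=-I_{lmn}$ up to such an error.

(ii) Let $M=fA$, and sum over repeated indices. By~\eqref{eq:odd}, $\int z\,\partial_iM_{ij}\,\partial_jK_\delta z\le C\|z\|^2$. It remains to bound $\int z\,M_{ij}\partial_i\partial_jK_\delta z$. Since $f\ge0$, Taylor's formula gives $|\nabla f|^2\le2\|D^2f\|_{L^\infty}f$. Thus $B=\sqrt f\,A^{1/2}$ is Lipschitz continuous, and $M_{ij}=B_{il}B_{jl}$. The symmetrized kernel of the quadratic form under consideration is
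\begin{multline*}
\tfrac12\big(M_{ij}(x)+M_{ij}(x')\big)\,\partial_i\partial_j\eta_\delta(x-x')
=B_{il}(x)\,B_{jl}(x')\,\partial_i\partial_j\eta_\delta(x-x')\\
+\tfrac12\big(B_{il}(x)-B_{il}(x')\big)\big(B_{jl}(x)-B_{jl}(x')\big)\,\partial_i\partial_j\eta_\delta(x-x').
\end{multline*}
The first term on the right contributes $-\sum_{l}\sum_k\hat\eta(\delta k)\,|k_i\,\widehat{B_{il}z}(k)|^2\le0$. The second contributes at most $C\|\nabla B\|_{L^\infty}^2\|z\|^2$, because $\int_{\R^N}|x|^2|D^2\eta_\delta|$ does not depend on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For fixed $\delta$, the velocity $w$ has two more derivatives than $\rho_\delta$. The usual iteration for quasilinear hyperbolic equations~\cite[Chapter~2]{Ma} then provides a local solution, continuous in $H^s$, which extends as long as its $H^s$ norm stays bounded. It takes values in $[0,R]$, since $q(0)=q(R)=0$, and by uniqueness it is the entropy solution. The computations below are justified, as usual, by Friedrichs mollifiers.

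\medskip\noindent\textbf{Estimate in $H^s$.}
We claim that, as long as $\|\rho_\delta\|_{W^{3,\infty}}\le M_0$,
\begin{equation}\label{eq:Hs}
\frac{d}{dt}\sum_{|\alpha|=s}\|\partial^\alpha\rho_\delta\|^2\le C(M_0)\left(1+\|\rho_\delta\|_{H^s}^2\right).
\end{equation}
Let $M=q(\rho_\delta)\,DF_\kappa(\nabla S)$, $|\alpha|=s$ and $z=\partial^\alpha\rho_\delta$. Differentiating~\eqref{eq:NL} and isolating the terms with more than $s$ derivatives on $\rho_\delta$ or on $S$, we get
\[
\partial_tz=\div(M\nabla K_\delta z)-q'(\rho_\delta)\,w\cdot\nabla z
+\sum_i\alpha_i\,\partial_iM:D^2K_\delta\,\partial^{\alpha-\mathbf{e}_i}\rho_\delta+\mathcal R .
\]
Multiply by $z$ and integrate. The operators $K_\delta$ are uniformly bounded on $W^{3,\infty}$ and on $H^s$. Hence $q(\rho_\delta)$ and $DF_\kappa(\nabla S)$ are bounded in $W^{2,\infty}$, and the latter is symmetric and uniformly positive definite. The first term is controlled by Lemma~\ref{lem:G}(ii), the second by an integration by parts, and the third by Lemma~\ref{lem:G}(i) with $y=\partial^{\alpha-\mathbf{e}_i}\rho_\delta$.

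Each term of $\mathcal R$ is a bounded function times a product of factors $\partial^{\alpha^l}\rho_\delta$ or $\partial^{\alpha^l}\nabla S$, with $\sum_l|\alpha^l|\le s+1$. The $l$-th factor is a derivative of $\rho_\delta$ or of $S$ of order $n_l\le\min\{s,|\alpha^l|+1\}$. We have $\sum_l(n_l-3)_+\le s-3$. Indeed, this is clear if at most one $n_l$ exceeds $3$, and otherwise the sum is at most $s+1-4$. The Gagliardo--Nirenberg--Moser inequality, applied to $(D^3\rho_\delta,D^3S)\in L^\infty\cap H^{s-3}$, gives $\|\mathcal R\|\le C(M_0)(1+\|\rho_\delta\|_{H^s})$. This proves~\eqref{eq:Hs}.

Since $H^s\subset W^{3,\infty}$ and $\|\rho_\delta\|\le R$, \eqref{eq:Hs} bounds $\rho_\delta$ in $H^s$ on a time interval independent of $\delta$. There $\partial_t\rho_\delta$ is bounded in $L^2$, and the Ascoli--Arzel\`a theorem yields a solution to~\eqref{eq:L}.

\medskip\noindent\textbf{Estimate in $L^2$.}
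Let now $\rho\in L^\infty(0,T;H^s)$ be any solution to~\eqref{eq:L} as in the statement. The difference $d=\rho_\delta-\rho$ satisfies
\[
\partial_td+\div(d\,\beta)=\div\big(q(\rho_\delta)A\,\nabla K_\delta d\big)+\div\big(q(\rho_\delta)\,r\big),
\]
where $r=F_\kappa(\nabla K_\delta\rho)-F_{\kappa_0}(\nabla\rho)$ and
\[
\beta=\big(\nu-F_{\kappa_0}(\nabla\rho)\big)\int_0^1q'(\rho+\sigma d)\,d\sigma,\qquad
A=\int_0^1DF_\kappa\big(\nabla K_\delta(\rho+\sigma d)\big)\,d\sigma .
\]
As $|\hat\eta(\xi)-1|\le C|\xi|^2$ and $s\ge4$, we have $\|r\|_{H^1}\le C(\delta^2+|\kappa^2-\kappa_0^2|)$.

Take $M_0=1+\sup_{[0,T]}\|\rho\|_{W^{3,\infty}}$. By interpolation, $\rho_\delta(0)\to\rho_0$ in $W^{3,\infty}$. For small $\delta$, let $[0,T_\delta]\subset[0,T]$ be the maximal interval on which $\rho_\delta$ stays in $H^s$ and $\|\rho_\delta\|_{W^{3,\infty}}\le M_0$. On this interval~\eqref{eq:Hs} holds, and Lemma~\ref{lem:G}(ii) gives $\frac d{dt}\|d\|^2\le C\|d\|^2+C\|r\|_{H^1}^2$. By Gronwall's lemma, \eqref{eq:rate} holds on $[0,T_\delta]$. Interpolating, $\sup_{[0,T_\delta]}\|d\|_{W^{3,\infty}}\to0$, so that $T_\delta=T$ for small $\delta$. Finally, $\rho$ is unique because it is the limit of $\rho_\delta$.
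\end{proof}

\subsection{Lane formation}

\begin{proof}[Proof of Theorem~\ref{thm:lanes}]
We follow the scheme of~\cite{GS} to pass from linear to nonlinear instability. By continuity, $\hat\eta(\xi_0)<0$ for some real multiple $\xi_0$ of an integer vector. By {\bf($\boldsymbol\eta$)}, $l^2\hat\eta(l\xi_0)\to0$ as $l\to\infty$, so this sequence attains its minimum at some positive integer $l_0$. With $\xi=l_0\xi_0$,
\[
\lambda:=-q_*\,\hat\eta(\xi)=\max_{l\in\Z}\left(-q_*\,l^2\hat\eta(l\xi)\right)>0 .
\]
We consider the small $\delta$ for which $\xi/\delta\in2\pi\Z^N$. Set
\[
y=\xi\cdot x/\delta,\qquad\tau=|\xi|^2t/\delta^2,\qquad\mu=\kappa|\xi|/\delta,\qquad\alpha=e^{-1/\delta}.
\]
By uniqueness and translation invariance, $\rho_\delta=\rho_*+f(\tau,y)$ and $S=\rho_*+\sigma(\tau,y)$, with $f$ and $\sigma$ of period $2\pi$ in $y$. Their Fourier coefficients are related by $\hat\sigma_l=\hat\eta(l\xi)\hat f_l$, and
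\[
\partial_\tau f=\partial_y\big(q(\rho_*+f)\,F_\mu(\sigma_y)\big),\qquad f(0,y)=\alpha\cos y .
\]
Integrals and norms in $y$ refer to the normalized measure. Note that $\|\sigma_y\|_{L^\infty}+\|\sigma_{yy}\|\le C\|f\|$ and $|F_\mu'(p)-1|\le2\mu^2p^2$. Let $P(\tau)=\alpha e^{\lambda\tau}$. Given a small $\vartheta>0$, define $\tau_*$ by $P(\tau_*)=\vartheta/(1+\mu)$. For small $\delta$ we have $0<\tau_*\le1/(\lambda\delta)$.

Apply~\eqref{eq:ent} with $W=1$ and $g=g_n$, and let $n\to\infty$. Since $h(\rho_*+f)\ge f^2/(2q_*)$,
\begin{align*}
\|f(\tau)\|^2&\le2q_*\int h(\rho_*+\alpha\cos y)+2q_*\int_0^\tau\!\!\int f\,F_\mu'(\sigma_y)\,\sigma_{yy}\\
&\le\tfrac12\alpha^2(1+C\alpha)+\int_0^\tau\left(2\lambda\|f\|^2+C\mu^2\|f\|^4\right).
\end{align*}
Comparison with the solution to $H'=2\lambda H+C\mu^2H^2$ gives
\begin{equation}\label{eq:up}
\|f(\tau)\|^2\le\tfrac12(1+C\vartheta)\,P(\tau)^2\qquad\text{for }\tau\le\tau_* .
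\end{equation}
The first mode $m(\tau)=2\int f\cos y$ satisfies $m(0)=\alpha$ and
\[
|m'-\lambda m|=2\left|\int\big(q(\rho_*+f)F_\mu(\sigma_y)-q_*\sigma_y\big)\sin y\right|
\le C\left(\|f\|^2+\mu^2\|f\|^3\right)\le C(1+\mu)P^2 .
\]
Hence $|m-P|\le C(1+\mu)P^2\le C\vartheta P$ on $[0,\tau_*]$. By~\eqref{eq:up}, $\|f-m\cos y\|^2=\|f\|^2-m^2/2\le C\vartheta P^2$. If $\vartheta$ is fixed small enough, independently of $\delta$ and $\kappa$, the energy $\mathcal E=\int f\sigma$ thus satisfies
\[
\mathcal E(\tau_*)\le\tfrac12\hat\eta(\xi)\,m(\tau_*)^2+C\vartheta P(\tau_*)^2\le-c\,P(\tau_*)^2 .
\]
Now $\mathcal E'=-2\int q(\rho_*+f)\,F_\mu(\sigma_y)\,\sigma_y\le0$ and $|\mathcal E|\le\|\eta\|_{L^1}\|f\|^2$. Therefore $\|f(\tau)\|\ge c/(1+\mu)$ for all $\tau\ge\tau_*$. Since $\tau_*$ corresponds to a time $t\le\delta/(\lambda|\xi|^2)$, the theorem follows.
\end{proof}

\appendix
\section{Appendix: Concentrating Sequences}\label{app}

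The separation of oscillations from concentrations used in Lemma~\ref{lem:noconc} is in the spirit of the decomposition lemma in~\cite{FMP}.

\begin{lemma}\label{lem:UC}
Let {\bf($\boldsymbol\eta$)} hold, with $\hat\eta\ge0$.
\begin{enumerate}
\item[(i)] If $f_\delta\in\cU$ and $g_\delta\in\cC$, then $\iint|f_\delta||g_\delta|\to0$. In particular, a sequence in $\cU\cap\cC$ converges to $0$ in $L^2(Q_T)$.
\item[(ii)] If $f_\delta$ is bounded in $L^2(Q_T)$, then along a subsequence there are sets $E_\delta$ with $|E_\delta|\to0$ and $\one_{E_\delta^c}f_\delta\in\cU$. Moreover, $\one_{E_\delta}f_\delta\in\cC$.
\item[(iii)] Both $\cU$ and $\cC$ are preserved by the convolution with $\Theta_\delta$, by $L_\delta$, and by the map $f\mapsto\nabla\phi$, where $\partial_t\phi-\Delta\phi=-\div f$ and $\phi(0)=0$.
\item[(iv)] If $\varphi$ is Lipschitz continuous, the norm of the commutator $[L_\delta,\varphi]$ on $L^2(Q_T)$ tends to $0$.
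\end{enumerate}
\end{lemma}

\begin{proof}
A sequence belongs to $\cU$ if and only if, for every $\sigma>0$, it is the sum of a sequence bounded in $L^3$ and of one with $L^2$ norms at most $\sigma$. H\"older's inequality then gives (i).

By the subsequence splitting lemma~\cite[\S~5.2]{AK}, a bounded sequence in $L^1(Q_T)$ has a subsequence that becomes equi-integrable after its terms are set to zero on sets of vanishing measure. Applied to $|f_\delta|^2$, this gives the first part of (ii). The second part follows from H\"older's inequality.

Any family of linear operators uniformly bounded on $L^{3/2}$, $L^2$ and $L^3$ preserves both classes. This covers convolutions with kernels bounded in $L^1$. It also covers $f\mapsto\nabla\phi$, which is bounded on $L^p(Q_T)$ for $1<p<\infty$ by the parabolic Calder\'on--Zygmund estimates~\cite[Chapter~IV]{LSU}.

The function $\sqrt{\hat\eta}$ is continuous and vanishes at infinity. Hence, for every $\sigma>0$ there is a Schwartz function $\chi$ with $|\sqrt{\hat\eta}-\hat\chi|\le\sigma$. For all $\delta$, the operator $L_\delta$ then differs from the convolution with $\chi_\delta=\delta^{-N}\chi(\cdot/\delta)$ by an operator of norm at most $\sigma$ on $L^2$. This completes the proof of (iii). It also gives (iv), since the commutator of $\varphi$ with this convolution has norm at most $\delta\,\|\nabla\varphi\|_{L^\infty}\int_{\R^N}|x||\chi|$.
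\end{proof}

\end{document}
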